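\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Si}{\Sigma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Sharp Neck Theorem for Calibrated Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Uniqueness problems for gluing require control of a calibrated submanifold on a long annulus in terms of its two ends. Imagi proved that if it is $\ep$-close to a smooth cone on two collars, then it is $C\ep^c$-close throughout, for some $c>0$. We prove this with the optimal exponent $c=1$ for every smooth cone, integrable or not. It suffices that the two boundaries be $\ep$-close to the link in $C^1$ or, for an interior estimate, in the flat norm. Under the hypothesis on collars no calibration is needed, and the metric need only satisfy a Dini condition.

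\section{Introduction}\label{intro}
Many calibrated submanifolds are constructed by gluing. For instance Joyce \cite{Joyce} starts from a special Lagrangian submanifold with isolated conical singularities and replaces a neighbourhood of each singular point by a small copy of a local model. One would like to know whether every nearby special Lagrangian submanifold arises in that way. Following Donaldson's treatment of instantons \cite{Donaldson}, Imagi \cite{Imagi} divides this problem into three:
\begin{itemize}
\item[(i)] extract a local model by re-scaling about the singular point;
\item[(ii)] classify the local models;
\item[(iii)] control the neck between the small scale and the unit scale.
\end{itemize}
His main theorem \cite[Theorem 2.2]{Imagi} deals with (iii). It says that a calibrated submanifold of an annulus, which is a graph of $C^1$-norm $\le\ep$ over a smooth cone on a collar at each end, is a graph of norm $\le C\ep^{c}$ everywhere. The constants do not depend on the length of the neck. The exponent $c>0$ comes from the \L ojasiewicz--Simon inequality \cite{Simon} and interpolation.

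Estimates of this kind have since been proved by Edelen \cite{Edelen} for minimal hypersurfaces with small density drop, and by Edelen, Spolaor and Velichkov \cite{ESV} for almost-minimizing currents. In \cite{ESV} the motion of the link is bounded by the power $(1-\gamma)/2$ of the energy at the ends, where $\gamma\in[0,1)$ is the exponent of a log-epiperimetric inequality. For an energy of order $\ep^2$ this gives $\ep^{1-\gamma}$. That is linear when $\gamma=0$, which corresponds to the integrable cones of Allard and Almgren \cite{AA}; see also \cite{FFS} for hyperplanes. At a non-integrable cone the convergence can be logarithmic \cite{AS}, and to our knowledge only H\"older bounds have been available. We prove that there is in fact no loss.

In the following statement $u(t)$ denotes the normal vector field on $X$ whose graph is the slice of $M$ at radius $e^t$, re-scaled to the unit sphere.

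\begin{thm}\label{main}
Let $\phi'$ be a parallel calibration of degree $m$ on $\R^n$, and $CX$ a $\phi'$-calibrated cone whose link $X$ is a compact embedded submanifold of $S^{n-1}$. There exist $\ep_0,C_0>0$ with the following property. Let $0<\ep\le\ep_0$ and $0<s<1$. Let $M$ be a $\phi'$-calibrated integral current supported in $\{s\le|x|\le1\}$ with $\partial M=\Si_1-s\Si_s$, where $\Si_s,\Si_1$ are cycles in $S^{n-1}$.
\begin{itemize}
\item[\rm(a)] If $\Si_s,\Si_1$ are graphs over $X$ of $C^1$-norm $\le\ep$, then $M$ is a graph over $CX$ on the whole annulus, with $\|u\|_{C^1}\le C_0\ep$.
\item[\rm(b)] In that case, as $\ep\to0$ we have, uniformly in $M$, $s$ and $t$,
\[\|u(t)\|_{L^2(X)}\le\max\bigl\{\|u(\log s)\|_{L^2(X)},\|u(0)\|_{L^2(X)}\bigr\}+o(\ep).\]
\item[\rm(c)] If $\Si_s,\Si_1$ are merely within flat distance $\ep$ of $X$, then $M$ is a graph over $CX$ on $\{2s<|x|<1/2\}$, with $\|u\|_{C^1}\le C_0\ep$.
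\end{itemize}
\end{thm}

\begin{rem}
The conclusions of (a) and (b) hold up to the boundary, so neither the exponent $1$ in (a) nor the coefficient $1$ in (b) can be improved. Part (a) is the sharp form of \cite[Theorem 1.1]{Imagi}. General metrics and calibrations are treated in Theorems \ref{collar} and \ref{boundary} below.
\end{rem}

\begin{rem}
We keep the assumption that $X$ is smooth with multiplicity one. With multiplicity two, $M$ need not be graphical: for $s\ll c\ll1$ the curve $w^2=\ep^2z^2(z^2-c^2)$ in $\mathbb C^2$ consists of two small graphs near each end but has vertical tangents in between. We prove nothing about singular links, for which even a qualitative version would imply uniqueness of tangent cones; see \cite{Li} for recent progress on that problem.
\end{rem}

The idea of the proof is as follows. Up to small errors the slices of $M$ follow the gradient flow $\dot z=\nabla f(z)$ of an analytic function of finitely many variables. Let $\de=\max|z|$. The talweg method of D'Acunto and Kurdyka \cite{DK} bounds the length of the trajectory by $C\de$, whatever the \L ojasiewicz exponent is. Where $f<0$ the outward component of $\nabla f$ is $o(|\nabla f|)$, and where $f>0$ so is the inward component; facts of this type are basic to the proof of Thom's gradient conjecture \cite{KMP}. Since $f(z)$ changes sign at most once, $\de$ exceeds the larger end value of $|z|$ by only $o(\de)$.

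To pass from collars to boundaries we use the fact that the boundary of a calibrated submanifold determines its conormal. The same Cauchy data underlie the uniqueness theorem of Dimler and Lee \cite{DL}.

The paper is arranged as follows:
\begin{itemize}
\item In \S\ref{statement} we state the results for general metrics.
\item In \S\ref{mono} we prove a weighted monotonicity formula and deduce qualitative control near the ends.
\item In \S\ref{estimates} we prove the linear estimate for small graphs.
\item In \S\ref{completion} we combine these to prove the theorems.
\end{itemize}

\section{Statement of Main Results}\label{statement}
Let $2\le m<n$, let $g'$ be the Euclidean metric on $\R^n$, and put $r=|x|$, $t=\log r$. For an interval $I$ let $A(I)=\{x:\log|x|\in I\}$. Fix a closed embedded $(m-1)$-dimensional minimal submanifold $X$ of $S^{n-1}$, with normal bundle $NX$ in $S^{n-1}$. For sections $v$ of $NX$ over $X$ and $u$ over $I\times X$ set
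\[\Si(v)=\Bigl\{\frac{x+v(x)}{\sqrt{1+|v(x)|^2}}:x\in X\Bigr\},\qquad G(u)=\bigcup_{t\in I}e^t\,\Si(u(t)).\]
Graphs always have multiplicity one. We write $Du=(\dot u,\nabla u)$ for the derivatives along $I$ and $X$, and take norms in the product metric. Thus $G(u)$ is the graph $G_{\rm cyl}(ru)$ of \cite{Imagi}, and $\|u\|_{C^1}=\sup(|u|+|Du|)$ is equivalent to the norm used there.

For a monotone function $\omega\ge0$ on $(a,b)$ put $[\omega]=\sup\omega+\int_a^b\omega\,dt$. Monotonicity gives
\begin{equation}\label{sum}
\sum_{k\in\mathbb Z}\ \sup_{[k,k+1]\cap(a,b)}\omega\le2[\omega].
\end{equation}
We call a smooth metric $g$ on $A(a,b)$ \emph{$\ep$-admissible} if
\[|g-g'|+r|\partial g|\le\omega_-(t)+\omega_+(t),\qquad[\omega_-]+[\omega_+]\le\ep,\]
for some non-increasing $\omega_-\ge0$ and non-decreasing $\omega_+\ge0$. This condition is preserved by restriction and by dilation.

\begin{thm}\label{collar}
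Let $0<\ell\le1$. There exist $\ep_0,C_0>0$ depending only on $X,\ell$ such that if:
\begin{itemize}
\item[\rm(A0)] $0<\ep\le\ep_0$ and $b-a\ge2\ell$;
\item[\rm(A1)] $g$ is an $\ep$-admissible metric on $A(a,b)$;
\item[\rm(A2)] $M$ is a stationary integral $m$-varifold in $(A(a,b),g)$;
\item[\rm(A3)] on $A(a,a+\ell)$ and on $A(b-\ell,b)$, $M$ is a graph of $C^1$-norm $\le\ep$,
\end{itemize}
then
\begin{equation}\label{conclusion}
M=G(u)\quad\text{with}\quad\|u\|_{C^1}+\int_a^b\|\dot u(t)\|_{C^0(X)}\,dt\le C_0\ep.
\end{equation}
\end{thm}

\begin{rem}
This gives \cite[Theorem 2.2]{Imagi} with exponent $c_0=1$, without the $C^2$-bound on $g$ and without any hypothesis on a calibration. Indeed, let $\|g-g'\|_{C^1}\le\ep$ on a ball whose radius is normalized to be at most $1$. A linear map within $C\ep$ of the identity arranges $g(0)=g'$, and then $g$ is $C\ep$-admissible with $\omega_+=C\ep e^t$. This map and its inverse take graphs of norm $O(\ep)$ to graphs of norm $O(\ep)$, so we may apply Theorem \ref{collar} on a slightly smaller annulus.
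\end{rem}

A calibration \cite{HL} is a closed $m$-form $\phi$ with $\phi(\xi)\le1$ on unit simple $m$-vectors $\xi$. An integral current is $\phi$-calibrated if equality holds on almost all its tangent planes. For such currents the collars are unnecessary.

\begin{thm}\label{boundary}
Let $CX$ be calibrated by a parallel calibration $\phi'$. There exist $\ep_0,C_0>0$ depending only on $X,\phi'$ such that if:
\begin{itemize}
\item[\rm(B0)] $0<\ep\le\ep_0$ and $a<b$;
\item[\rm(B1)] $g,\phi$ are a smooth metric and calibration on a neighbourhood of $A[a,b]$, and on $A(a,b)$ the metric is $\ep$-admissible and $|\phi-\phi'|\le\ep$;
\item[\rm(B2)] $M$ is a $\phi$-calibrated integral current supported in $A[a,b]$;
\item[\rm(B3)] $\partial M=e^b\Si(u_b)-e^a\Si(u_a)$ with $\|u_a\|_{C^1},\|u_b\|_{C^1}\le\ep$,
\end{itemize}
then \eqref{conclusion} holds.
\end{thm}

The method also gives a linear estimate in Simon's theorem on tangent cones.

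\begin{cor}\label{tangent}
There exist $\ep_0,C_0>0$ depending only on $X$ with the following property. Let $M$ be a stationary integral $m$-varifold in the Euclidean unit ball, whose density at $0$ is at least that of $CX$. If $M$ is a graph of $C^1$-norm $\le\ep\le\ep_0$ on $A(-1,0)$, then \eqref{conclusion} holds with $(a,b)=(-\infty,0)$. In particular the tangent cone of $M$ at $0$ is within $C_0\ep$ of $CX$.
\end{cor}

\begin{rem}
The Dini condition in the definition of admissibility cannot be weakened. Let $CX=\R^m\subset\mathbb C^m$ with the special Lagrangian calibration, and take $B\in\mathfrak{su}(m)$ with $B\R^m\not\subset\R^m$. Push $g',\phi',CX$ forward by $x\mapsto e^{\vartheta(t)B}x$, where $|\vartheta'|\le1$. We get a calibrated $M$ with
\[|g-g'|+r|\partial g|+|\phi-\phi'|\le C(|\vartheta'|+|\vartheta''|).\]
Let $\omega$ be any non-decreasing function on $(-\infty,0]$ with $\omega\ge0$ and $\int\omega=\infty$. Below any given $b$ there is a compactly supported $\vartheta$ with $\max\vartheta=1$ for which the right-hand side is at most $\omega$. Then $M$ equals $CX$ near both ends and is a fixed distance away from it in between.
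\end{rem}

From now on $C,c>0$ denote constants depending only on the fixed data, and never on $a,b,\ep$ or $M$. In arguments with sequences we pass to subsequences without comment.

\section{A Monotonicity Formula}\label{mono}
We first record the form of Allard's theorem that we need.

\begin{lem}\label{allard}
Let $g_j$ be smooth metrics on an open set $U\subset\R^n$ with $g_j\to g'$ in $C^1$. Let $M_j$ be $g_j$-stationary integral varifolds whose mass measures converge to that of a properly embedded smooth submanifold $N$ of $U$. Then on compact sets the $M_j$ are eventually smooth graphs over $N$, tending to $N$ in $C^{1,\alpha}$ for every $\alpha<1$.
\end{lem}
\begin{proof}
We recall why $C^1$-convergence suffices. In linear coordinates with $g_j(p)=g'$, the first variation along radial fields shows that $e^{\kappa_j\rho}\rho^{-m}\|M_j\|(B(p,\rho))$ is non-decreasing, where $\kappa_j\to0$. So the supports converge to $N$, and the mass ratios at scales $\rho_j\to0$ are at most $1+o(1)$. By Allard's theorem \cite{Allard}, applied to each $g_j$ separately, $M_j$ is eventually smooth with multiplicity one.

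Suppose the local graphs were not bounded in $C^{1,\alpha}$. Point-picking as in \cite{White} would give re-scalings, with $C^{1,\alpha}$-norm normalized at the origin, converging in $C^1$ to a complete minimal submanifold with mass ratios $\le1$. That is a plane. The $L^p$ estimates for the minimal surface system involve only the $C^1$-norm of the metric. They make the convergence $C^{1,\alpha}$, contradicting the normalization.
\end{proof}

Next we recall two consequences of being calibrated \cite{HL}. Let $\xi=\eta\wedge\zeta$ be a calibrated plane, where $\zeta$ is a unit simple $(m-1)$-vector and $\eta$ is a unit vector normal to it. The covector $\phi(\,\cdot\wedge\zeta)$ has norm $\le1$ and value $1$ at $\eta$, so
\begin{equation}\label{conormal}
\phi(\,\cdot\wedge\zeta)=g(\eta,\cdot\,).
\end{equation}
Also $\phi(\xi)-|\xi|_g$ is maximal at a calibrated plane. Differentiating along the flow of a vector field $Y$ gives $d(Y\lrcorner\phi)(\xi)=\dv^g_\xi Y$. So a compactly supported calibrated current satisfies
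\begin{equation}\label{variation}
\int\dv^g_MY\,d\|M\|_g=\partial M(Y\lrcorner\phi).
\end{equation}

Let $\|M\|$ be the Euclidean mass measure and $x^\perp$ the Euclidean normal part of the position vector. Put $\sigma=r^{-m}\|M\|$ and $q=|x^\perp|/r$. Functions on $S^{n-1}$ are extended to be homogeneous of degree $0$.

\begin{prop}\label{monotonicity}
Assume the hypotheses of Theorem \ref{collar}, of Theorem \ref{boundary}, or of Theorem \ref{main}{\rm(c)} with $(a,b)=(\log s,0)$, and let $\ep$ be small. Then
\begin{equation}\label{energy}
\sup_t\sigma(A[t,t+1])\le C,\qquad\int q^2d\sigma\le C\ep.
\end{equation}
Moreover for all $\chi\in C^1[a,b]$ and $h\in C^\infty(S^{n-1})$,
\begin{multline}\label{weighted}
\int\bigl(\chi'h(1-q^2)+m\chi hq^2-\chi\,dh(x^\perp)\bigr)d\sigma\\
=(\chi(b)-\chi(a))\int_Xh+O\bigl(\ep\|\chi\|_{C^1}\|h\|_{C^1}\bigr).
\end{multline}
\end{prop}
\begin{proof}
Let $P<\infty$ be the supremum in \eqref{energy}. The left-hand side of \eqref{weighted} is the Euclidean first variation of $M$ along $Y=\chi(t)h\,r^{-m}x$. It differs from the $g$-first variation by at most $C\|\chi\|_{C^1}\|h\|_{C^1}\int(\omega_-+\omega_+)\,d\sigma$, and the last integral is at most $2\ep P$ by \eqref{sum}.

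The $g$-first variation is a boundary term. Under (A3) we compute it by the divergence theorem on the collars, and in the other two cases by \eqref{variation}. In each case it is given by the right-hand side of \eqref{weighted}. So \eqref{weighted} holds with $\ep(1+P)$ in place of $\ep$.

Taking $\chi=h=1$ gives $\int q^2d\sigma\le C\ep(1+P)$. Next take $h=1$ and $\chi$ non-decreasing, with $\chi'=1$ on $[t,t+1]$ and $\|\chi\|_{C^1}\le C$. This gives $P\le C+C\ep(1+P)$. Hence $P\le C$, and the proposition follows.
\end{proof}

\begin{lem}\label{limit}
Let $M_j$ be as in Proposition \ref{monotonicity} with $\ep_j\to0$, dilated so that $0\in[a_j,b_j]$. Suppose $a_j\to a_\infty\ge-\infty$, $b_j\to b_\infty\le\infty$ and $\sigma_j\to\sigma_\infty$ on $\R\times S^{n-1}$. Then $\sigma_\infty=1_{(a_\infty,b_\infty)}dt\otimes\sigma_*$ for a measure $\sigma_*$ on $S^{n-1}$. If $a_\infty$ or $b_\infty$ is finite, we may take $\sigma_*$ to be the volume measure of $X$.
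\end{lem}
\begin{proof}
Let $j\to\infty$ in \eqref{weighted}, with $\chi\in C^1_c(\R)$. By \eqref{energy} the terms involving $x^\perp$ disappear. So $\sigma_\infty-1_{(a_\infty,b_\infty)}dt\otimes\Vol_X$ is invariant under translation in $t$. If an end is finite, this difference vanishes beyond that end, and hence everywhere.
\end{proof}

\begin{lem}\label{ends}
Let $M_j$ satisfy {\rm(B1)--(B3)} with $\ep_j\to0$. For large $j$, on the set of $t\in(a_j,b_j)$ within distance $2$ of an end, $M_j$ is the graph of a smooth $u_j$ with the prescribed boundary values, and $\|u_j\|_{C^1}\to0$.
\end{lem}
\begin{proof}
Dilate so that the end in question is $t=0$. Add to $M_j$ the cone over $\Si(u_a)$ in $t<a_j$ and the cone over $\Si(u_b)$ in $t>b_j$. We get a cycle $T_j$ whose Euclidean unit tangent planes satisfy $\phi'(\xi)\ge1-C\ep_j$. By Lemma \ref{limit}, $\|T_j\|\to\|CX\|$ away from $0$.

The lower bound on $\phi'(\xi)$ has two consequences. First, the isoperimetric inequality shows that $V(\rho)=\|T_j\|(B(p,\rho))$ satisfies $V\le C(V')^{m/(m-1)}$. So $V(\rho)\ge c\rho^m$ for $p\in\spt T_j$. Second, any re-scalings of the $T_j$ with locally bounded mass subconverge to a $\phi'$-calibrated integral cycle. The mass measures converge too, as one sees by testing with multiples of $\phi'$, and so do the supports.

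By Allard's theorem there are $\beta,\lambda\in(0,1)$ with the following properties, for stationary integral varifolds whose support contains $0$. If the mass ratio in $B(0,1)$ is $\le1+\beta$, then that in $\overline B(0,\lambda)$ is $\le1+\beta/2$. If the density at infinity is $\le1+\beta$, then the varifold is a plane of multiplicity one. By the compactness just noted, for large $j$ and $p\in\spt T_j$, a mass ratio $\le1+\beta$ for $T_j$ in $B(p,\rho)$ implies the same in $B(p,\lambda\rho)$. We may iterate, starting from a fixed small radius. It follows that if $p_j\in\spt T_j$, $p_j\to p\ne0$ and $d_j\to0$, then $(T_j-p_j)/d_j$ subconverges to a plane of multiplicity one.

Now let $p_j\in\spt M_j\setminus\spt\partial M_j$ tend to $p\ne0$, so that $p\in CX$. Put $d_j=\dist(p_j,\spt\partial M_j)$. If $d_j$ stays away from $0$, Lemma \ref{allard} applies near $p$. Suppose $d_j\to0$. The limit plane above contains a half-plane parallel to $T_pCX$, coming from an added cone, so it is $T_pCX$. For $y\in\spt\partial M_j$ and $y'$ on the added ray from $y$ we have $|y'-y|\le|y'-p_j|$. Hence $T_j=M_j$ in $B(p_j,d_j/2)$. The limit plane contains the radial direction and $\spt M_j\subset A[a_j,b_j]$, so $B(p_j,d_j/4)\subset A(a_j,b_j)$ for large $j$. Lemma \ref{allard} applies on this ball after re-scaling.

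In either case $p_j$ is eventually a smooth point of multiplicity one in the open annulus, and $T_{p_j}M_j\to T_pCX$. So in $|t|<3$ the projection of $\spt M_j\setminus\spt\partial M_j$ to $(a_j,b_j)\times X$ is a proper orientation-preserving local diffeomorphism. By (B3) its degree over each component is $1$. This proves the lemma.
\end{proof}

\section{A Sharp Form of Simon's Estimates}\label{estimates}
We begin in finite dimensions. Let $f$ be real-analytic near $0\in\R^k$, with $f(0)=0$ and $\nabla f(0)=0$. By \L ojasiewicz \cite{Loj} there is $\theta\in(0,1/2]$ such that
\begin{equation}\label{loj}
|\nabla f|\ge c|f|^{1-\theta}\quad\text{near }0.
\end{equation}

\begin{prop}\label{finite}
There exist $C>0$, and for each $\kappa\in(0,1/4]$ a number $\de_\kappa>0$, with the following property. Let $\mu=\max\{\mu_-,\mu_+\}$, where $\mu_\pm\ge0$ are continuous on $[a,b]$, $\mu_-$ is non-increasing and $\mu_+$ is non-decreasing. If a $C^1$ curve $z:[a,b]\to\R^k$ satisfies $|z|\le\de\le\de_\kappa$ and
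\begin{equation}\label{flow}
|\dot z-\nabla f(z)|\le\kappa|\nabla f(z)|+\mu,
\end{equation}
then
\begin{align}
\int_a^b|\nabla f(z)|&\le C\de+C\int_a^b\mu,\label{length}\\
\max|z|&\le\max\{|z(a)|,|z(b)|\}+C\kappa\de+C\int_a^b\mu,\label{two}\\
\max|z|&\le|z(b)|+C\kappa\de+C\int_a^b\mu+C\Bigl(|f(z(a))|+\int_a^b\mu_-^2\Bigr)^\theta.\label{one}
\end{align}
\end{prop}
\begin{proof}
Choose $t_0\in[a,b]$ with $\mu=\mu_-$ on $(a,t_0)$ and $\mu=\mu_+$ on $(t_0,b)$. As is usual for perturbed gradient flows \cite{HT}, we correct $f$ by an integral of $\mu^2$. Put
\[W(t)=\int_{t_0}^t\mu^2,\qquad\Phi=f(z)+W,\qquad\lambda=|\nabla f(z)|+\mu.\]
Then $|\dot z|\le2\lambda$ and
\begin{equation}\label{lyapunov}
\dot\Phi\ge\tfrac34|\nabla f|^2-\mu|\nabla f|+\mu^2\ge\lambda^2/8.
\end{equation}

\emph{Step 1.} For $\nu\in\R$ let $B_\nu=\{t:|\Phi(t)-\nu|\le2|W(t)|\}$. We claim that
\begin{equation}\label{bad}
\int_{B_\nu}\lambda\le C\int_a^b\mu.
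\end{equation}
For $i\ge1$ put $l_i=2^{-i}(t_0-a)$, $I_i=[a+l_i,a+2l_i]$ and $\mu_i=\mu(a+l_i)$. On $I_i$ we have $|W|\le W_i:=\sum_{j\le i}l_j\mu_j^2$. As $\Phi$ is monotone, $\int_{B_\nu\cap I_i}\dot\Phi\le4W_i$. By \eqref{lyapunov} and the Cauchy--Schwarz inequality,
\[\int_{B_\nu\cap I_i}\lambda\le(32\,l_iW_i)^{1/2}\le6\sum_{j\le i}2^{(j-i)/2}l_j\mu_j.\]
Sum over $i$ and use $l_j\mu_j\le2\int_{I_{j+1}}\mu$. The interval $[t_0,b]$ is treated symmetrically, and \eqref{bad} follows. Outside $B_\nu$ the numbers $f(z)-\nu$ and $\Phi-\nu$ have the same sign, and
\begin{equation}\label{good}
|f(z)-\nu|\ge|\Phi-\nu|/2>0.
\end{equation}

\emph{Step 2.} We prove \eqref{length} by the talweg method of \cite{DK}. For $\nu\in f(\overline B(0,\de))$ let $\Gamma(\nu)$ minimize $|\nabla f|$ on $f^{-1}(\nu)\cap\overline B(0,\de)$. The restriction of $f$ to a small closed ball is definable in the o-minimal structure $\R_{\rm an}$. By definable choice \cite[\S4]{DM} we may take $\Gamma$ definable in $(\de,\nu)$. The monotonicity theorem with parameters \cite[\S4]{DM} then gives $N$, independent of $\de$, and a set $Z$ of at most $N$ points, including the endpoints of $f(\overline B(0,\de))$, with the following property. On each complementary interval $J$ the curve $\Gamma$ is $C^1$, and its coordinates and $|\nabla f(\Gamma)|$ are monotone.

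Since $\langle\nabla f(\Gamma),\Gamma'\rangle=1$, we have
\[\int_J|\nabla f(\Gamma(\nu))|^{-1}d\nu\le\int_J|\Gamma'|\le2k\de.\]
On $J$ write $|\nabla f(\Gamma(\nu))|^{-1}=\rho_J(|\nu-\nu_J|)$, where $\nu_J$ is an endpoint of $J$ and $\rho_J$ is non-increasing. Extend $\rho_J$ by zero to $(0,\infty)$.

Let $t\notin\bigcup_{\nu\in Z}B_\nu$. By \eqref{good}, $f(z(t))$ lies in some $J$, and $\lambda\,\rho_J(|\Phi-\nu_J|/2)\ge1$. So \eqref{lyapunov} gives
\[\lambda\le8\dot\Phi\sum_J\rho_J(|\Phi-\nu_J|/2).\]
The integral of the right-hand side over such $t$ is at most $64Nk\de$. With \eqref{bad} we obtain $\int\lambda\le C\de+C\int\mu$, which proves \eqref{length}.

\emph{Step 3.} For $\de_\kappa$ small we have
\begin{equation}\label{angle}
f(z)\langle z,\nabla f(z)\rangle\ge-\kappa|f(z)|\,|z|\,|\nabla f(z)|\quad\text{whenever }|z|\le\de_\kappa.
\end{equation}
Otherwise the curve selection lemma gives an analytic arc from $0$ along which \eqref{angle} fails. The unit tangent and the unit secant of this arc have the same limit at $0$. So $f^2$ is strictly decreasing along an initial piece of it, which is impossible as $f(0)=0$.

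Choose $t_*\in[a,b]$ with $\Phi\le0$ on $(a,t_*)$ and $\Phi\ge0$ on $(t_*,b)$. On $(a,t_*)\setminus B_0$ we have $f(z)<0$, so \eqref{flow} and \eqref{angle} give $\frac d{dt}|z|\le2\kappa\lambda+\mu$. Likewise $\frac d{dt}|z|\ge-2\kappa\lambda-\mu$ on $(t_*,b)\setminus B_0$. On $B_0$ we use $|\dot z|\le2\lambda$ and \eqref{bad}. Integrating forwards from $a$ and backwards from $b$, we get
\[|z(t)|\le C\kappa\de+C\int_a^b\mu+\begin{cases}|z(a)|&\text{if }t\le t_*,\\|z(b)|&\text{if }t\ge t_*.\end{cases}\]
This proves \eqref{two}.

Finally, on $(a,t_*)\setminus B_0$ we have $\lambda\le C|\Phi|^{\theta-1}\dot\Phi$ by \eqref{loj}, \eqref{lyapunov} and \eqref{good}. So the length of $z|_{[a,t_*]}$ is at most $C|\Phi(a)|^\theta+C\int\mu$, which gives \eqref{one}.
\end{proof}

We turn to the minimal surface system. The Euclidean area of $G(u)$ is $\int e^{mt}F(x,u,Du)\,dx\,dt$, where $F$ is smooth and even in $\dot u$. As $X$ is minimal,
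\begin{equation}\label{expansion}
F(x,y,p)=1+\tfrac12|p|^2-\tfrac12\langle Ry,y\rangle+O(|y|^3+|p|^3),
\end{equation}
where $L=\nabla^*\nabla-R$ is the Jacobi operator of $X$. Put
\[\cN(u)=e^{-mt}\dv(e^{mt}F_p)-F_y,\qquad\cL=\partial_t^2+m\partial_t-L,\qquad Q=\cN-\cL.\]
If $v$ is independent of $t$, then $\cN(v)=-\grad E(v)$, where $E(v)=\Vol\Si(v)$.

For an admissible metric the integrand is $e^{mt}(F+F^g)$. Here $F^g_y$, $F^g_p$ and the first derivatives of $F^g_p$ are $O(\omega_-+\omega_+)$. A $g$-minimal graph therefore satisfies
\begin{equation}\label{equation}
\cN(u)=F^g_y-e^{-mt}\dv(e^{mt}F^g_p).
\end{equation}
In particular, if $\|u\|_{C^1}\le\de$ and $\de,\ep$ are small, then
\begin{equation}\label{interior}
|\cL u|\le C(\de+\ep)(|D^2u|+\de)+C\ep.
\end{equation}
By the $L^p$ estimates, $\|u\|_{C^{1,1/2}}\le C(\de+\ep)$ at any fixed distance from the ends.

Let $K=\ker L$, and let $\Pi$ be the $L^2(X)$-projection onto $K$. We use Simon's Lyapunov--Schmidt reduction \cite{Simon}, in the form of \cite[Proposition 2.1]{CH}: there is a real-analytic map $\Psi$ from a neighbourhood of $0\in K$ to $C^{2,1/2}(NX)$ such that $f=(E\circ\Psi-E(0))/m$ is real-analytic and
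\[\Psi(0)=0,\qquad\Pi\Psi(z)=z,\qquad\grad E(\Psi(z))=m\nabla f(z).\]

On an eigenspace of $L$ with eigenvalue $\Lambda$, the equation $\cL w=0$ reads $\ddot w+m\dot w=\Lambda w$. Its only possible characteristic root on the imaginary axis is $0$, which is simple and occurs when $\Lambda=0$. Fix $\gamma>0$ smaller than the absolute values of the real parts of all the other roots. Then every solution of $\cL w=0$ on $\R\times X$ with $|w|\le Ce^{\gamma|t|}$ is a constant element of $K$.

Let $|w|_t$ be the $C^{1,1/2}$-norm on $[t-1,t+1]\times X$. Let $|\beta|^*_t$ be the infimum of $\|\beta_0\|_{L^\infty}+\|\beta_1\|_{C^{0,1/2}}$ over all representations $\beta=\beta_0+\dv\beta_1$ on $[t-2,t+2]\times X$. Put
\[\|w\|_\tau=\sup_te^{-\gamma|t-\tau|}|w|_t,\qquad\|\beta\|^*_\tau=\sup_te^{-\gamma|t-\tau|}|\beta|^*_t.\]

\begin{lem}\label{linear}
If $\|w\|_\tau<\infty$ and $\Pi w(\tau)=0$, then $\|w\|_\tau\le C\|\cL w\|^*_\tau$.
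\end{lem}
\begin{proof}
We may take $\tau=0$. Suppose $\|w_j\|_0=1$, $\Pi w_j(0)=0$ and $\|\cL w_j\|_0^*\to0$. Choose $t_j$ with $e^{-\gamma|t_j|}|w_j|_{t_j}\ge1/2$. Then $e^{-\gamma|t_j|}w_j(\cdot+t_j)$ converges locally in $C^1$ to a solution of $\cL w=0$ with $|w|\le e^{\gamma|t|}$. By the Schauder estimate $w\ne0$, so $w$ is a non-zero constant in $K$. If $t_j$ is bounded, then $\Pi w$ vanishes at some $t$. If $t_j\to\pm\infty$, then $|w|\le e^{\pm\gamma t}$ for all $t$. Both are impossible.
\end{proof}

Choi and Hung \cite{CH} reduce slowly converging solutions on a half-line to a perturbed gradient flow. We need a version valid for every small $u$ and at every time.

\begin{lem}\label{reduction}
Let $u$ be a section over $\R\times X$ with $\sup_t|u|_t\le\de$, where $\de$ is small, and put $z(t)=\Pi u(t)$. Then for every $\tau$, with $\xi=\nabla f(z(\tau))$,
\begin{align}
|\dot z(\tau)-\xi|&\le C\de|\xi|+C\|\cN(u)\|^*_\tau,\label{red1}\\
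|u-\Psi(z(\tau))|_\tau&\le C|\xi|+C\|\cN(u)\|^*_\tau.\label{red2}
\end{align}
\end{lem}
\begin{proof}
Put $v=\Psi(z(\tau))$ and $w=u-v-(t-\tau)\xi$. We have $\cN(v)=-m\xi$ and $\cL((t-\tau)\xi)=m\xi$. Hence
\[\cL w=\cN(u)-\bigl(Q(u)-Q(v)\bigr),\qquad\Pi w(\tau)=0.\]
The operator $Q$ is in divergence form and vanishes to second order, so
\[\|Q(u)-Q(v)\|_\tau^*\le C\de\|u-v\|_\tau\le C\de(\|w\|_\tau+|\xi|).\]
By Lemma \ref{linear} and absorption, $\|w\|_\tau\le C\de|\xi|+C\|\cN(u)\|^*_\tau$. This gives \eqref{red2}. It also gives \eqref{red1}, because $\Pi\dot w(\tau)=\dot z(\tau)-\xi$.
\end{proof}

\begin{prop}\label{apriori}
Let $0<l\le1$. There exist $\de_0,C>0$ with the following property. Let $b-a\ge2l$ and $\ep'\le\ep\le\de_0$. Let $g$ be $\ep$-admissible on $A(a,b)$, and let $G(u)$ be $g$-minimal with $\|u\|_{C^{1,1/2}}\le\de_0$. Suppose that $\Si(v)$ is minimal in $S^{n-1}$ and that
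\[\|u-v\|_{C^{1,1/2}([a,a+l]\times X)}\le\ep',\qquad\|u\|_{C^{1,1/2}([b-l,b]\times X)}\le\ep.\]
Then
\[\|u\|_{C^{1,1/2}}+\int_a^b\|\dot u(t)\|_{C^0}dt\le C\ep+C(\ep'+[\omega_-])^{2\theta}.\]
If $v=0$, the last term may be omitted.
\end{prop}
\begin{proof}
Using cut-off functions, define $\tilde u$ on $\R\times X$ equal to $v$ for $t\le a$, to $u$ on $[a+l/2,b-l/2]$, and to $0$ for $t\ge b$. It suffices to estimate $\tilde u$. We have $\cN(v)=\cN(0)=0$. Together with \eqref{equation} and a partition of unity, this gives $\|\cN(\tilde u)\|^*_\tau\le C\max\{\mu_-(\tau),\mu_+(\tau)\}$ on $[a,b]$, where
\begin{align*}
\mu_-(\tau)&=\ep'e^{-\gamma(\tau-a)}+\sup_{a<t<b}e^{-\gamma|t-\tau|}\omega_-(t),\\
\mu_+(\tau)&=\ep\,e^{-\gamma(b-\tau)}+\sup_{a<t<b}e^{-\gamma|t-\tau|}\omega_+(t).
\end{align*}
These functions are continuous, and respectively non-increasing and non-decreasing. By \eqref{sum} we have $[\mu_-]\le C(\ep'+[\omega_-])$ and $[\mu_+]\le C\ep$.

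Fix $\kappa$ so that $C\kappa\le1/2$ in \eqref{two} and \eqref{one}. For $\de_0$ small, \eqref{red1} shows that Proposition \ref{finite} applies to $z=\Pi\tilde u$, with $\de=\max|z|$ and constant multiples of $\mu_\pm$. We have $z(b)=0$.

If $v=0$, then also $z(a)=0$, and \eqref{two} gives $\de\le\de/2+C\ep$. In general, \eqref{red1} applied to the constant section $v$ gives $\nabla f(\Pi v)=0$. So $f(z(a))=0$ by \eqref{loj}, and \eqref{one} gives $\de\le C\ep+C(\ep'+[\omega_-])^{2\theta}$. Finally \eqref{red2} gives
\[|\tilde u|_\tau\le C(\de+\ep),\qquad\|\partial_t\tilde u(\tau)\|_{C^0}\le C\bigl(|\nabla f(z(\tau))|+\mu_-(\tau)+\mu_+(\tau)\bigr).\]
We integrate the second inequality and use \eqref{length}.
\end{proof}

\section{Completion of the Proof}\label{completion}
\begin{proof}[Proof of Theorem \ref{collar}]
Put $l=\ell/6$. By (A3) and \eqref{interior}, the $C^{1,1/2}$-norm of the graph is at most $C\ep$ on $[a+2l,a+4l]$ and on $[b-4l,b-2l]$. So it suffices to prove that, for small $\ep$, $M$ is a graph on $[a+2l,b-2l]$ of $C^{1,1/2}$-norm $\le\de_0$. Proposition \ref{apriori} with $v=0$ then gives \eqref{conclusion}.

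We use a continuity argument, as in \cite{Simon,Imagi}. Take a sequence $M_j$ with $\ep_j\to0$, and fix $\de_1>0$ much smaller than $\de_0$. Let $\tau_j$ be the infimum of those $\tau\ge a_j+2l$ for which $M_j=G(u_j)$ on $A(\tau,b_j-2l)$ with $\|u_j\|_{C^{1,1/2}}\le\de_1$. Then $\tau_j\le b_j-4l$. Dilate so that $\tau_j=0$.

On $(0,2l)\times X$ the $u_j$ converge in $C^1$ to a weak, hence smooth, solution of $\cN(v)=0$. By Lemma \ref{limit}, $v$ is independent of $t$, and $\|M_j\|$ converges to the measure of the cone $G(v)$ on all of $A(-2l,2l)$. By Lemma \ref{allard} the graphs extend over $[-l,l]$, where $u_j\to v$ in $C^{1,1/2}$. Proposition \ref{apriori} now applies on $[-l,b_j-2l]$, and shows that the norm of $u_j$ there tends to $0$. By the definition of $\tau_j$ this forces $\tau_j=a_j+2l$ for large $j$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tangent}]
The classical monotonicity formula gives \eqref{energy}, and \eqref{weighted} holds without error for $\chi$ compactly supported in $(-\infty,0)$. So limits of dilates of $\sigma$ are again translation-invariant in the interior. The argument above, with $a_j=-\infty$, shows that for small $\ep$ we have $M=G(u)$ with $u$ small.

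Since $\int q^2d\sigma<\infty$, there are $a_i\to-\infty$ such that $u(\cdot+a_i)$ converges locally smoothly to some $v$ independent of $t$, with $\Si(v)$ minimal. Apply Proposition \ref{apriori} on $[a_i,-1/3]$ with $\omega_-=0$ and $\ep'\to0$.
\end{proof}

For the remaining results we need the first-order equation of a calibrated graph. At a point of $\Si(v)$ with unit tangent $(m-1)$-vector $\zeta$, let $\eta$ be the vector dual to $\phi'(\,\cdot\wedge\zeta)$. It is a smooth function of $(x,v,\nabla v)$, equal to $\partial_r$ when $v$ and $\nabla v$ vanish. Let $\cD v$ be the linearization of its $NX$-component. By \eqref{conormal}, the corresponding vector for $g,\phi$ is tangent to any $\phi$-calibrated graph. Under (B1) a small calibrated graph therefore satisfies
\begin{equation}\label{first}
\dot u=\cD u+O(|u|^2+|\nabla u|^2+\ep),
\end{equation}
and the term $\ep$ is absent if $g=g'$ and $\phi=\phi'$.

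The operator $\cD$ is symmetric. Indeed $d(x\lrcorner\phi')=m\phi'$, so the first variation of Imagi's functional $v\mapsto\int_{\Si(v)}\partial_r\lrcorner\phi'$ along a field $Y$ tangent to $S^{n-1}$ is $m\int_{\Si(v)}\langle Y,\eta\rangle$. Thus $m\cD$ is the Hessian of this functional at $0$.

\begin{proof}[Proof of Theorem \ref{boundary} and Theorem \ref{main}{\rm(a)}]
Take a sequence $M_j$ with $\ep_j\to0$, and let $u_j$ be given by Lemma \ref{ends}. Let $\de_j\to0$ be its $C^1$-norm within distance $1$ of the ends. Then $M_j$ is a graph on the whole annulus, and the left-hand side of the estimate in \eqref{conclusion} is at most $C(\de_j+\ep_j)$. This is trivial if $b_j-a_j\le2$, and otherwise it is Theorem \ref{collar}. So it suffices to rule out $\de_j/\ep_j\to\infty$.

Suppose that happens. Choose $(t_j,x_j)$, at distance $d_j\le1$ from the nearer end, where $|u_j|+|Du_j|\ge\de_j/2$. The two ends are treated alike, so let the nearer one be $a_j=0$. Then $t_j=d_j$ and $b_j\ge2d_j$.

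Suppose $d_j\to d>0$. By \eqref{interior}, $u_j/\de_j$ converges locally in $C^1$ on $(0,2d)\times X$ to a Lipschitz solution $v\ne0$ of $\cL v=0$. It has $v(0)=0$, so it is smooth up to $t=0$. By \eqref{first} we have $\dot v=\cD v$, whence $\dot v(0)=0$. Expanding in eigensections of $L$ gives $v=0$, a contradiction.

Suppose $d_j\to0$. On $(0,2d_j)\times X$ we have $|u_j|\le\ep_j+Cd_j\de_j=o(\de_j)$. In normal coordinates and a radially parallel frame about $x_j$, put
\[v_j(t,x)=\frac{u_j(d_jt,d_jx)-u_j(0,0)}{d_j\de_j}.\]
These maps are uniformly Lipschitz. By \eqref{interior} they converge locally in $C^1$ on $(0,2)\times\R^{m-1}$ to a harmonic map $v$ with $|Dv(1,0)|\ge1/2$. By (B3), $v(0,\cdot)=0$. By \eqref{first}, $|\dot v|\le C|\nabla v|$. So both Cauchy data of $v$ vanish at $t=0$, and $v=0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
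Let $\ep_j\to0$ and $v_j=u_j/\ep_j$, and write $\|\cdot\|$ for the $L^2(X)$-norm. By (a) the $v_j$ are bounded in $C^1$. Suppose $\max\{\|v_j(a_j)\|,\|v_j(b_j)\|\}\to N$. We have to prove that $\limsup\|v_j(t_j)\|\le N$ for any $t_j\in[a_j,b_j]$.

Every limit $v$ of translates of $v_j$ is bounded and Lipschitz. In the interior it solves $\cL v=0$ and $\dot v=\cD v$. As $\cD$ is symmetric,
\[\frac{d^2}{dt^2}\|v\|^2=4\|\cD v\|^2\ge0.\]
A bounded continuous convex function on a compact interval or a closed half-line is largest at an endpoint. This proves the claim when $t_j$ stays at bounded distance from an end.

Otherwise the limit of $v_j(\cdot+t_j)$ is defined on $\R\times X$, and so lies in $K$. Hence $\|v_j(t_j)\|=|z_j(t_j)|/\ep_j+o(1)$, where $z_j=\Pi u_j$. Fix $\Lambda\ge2$ and $\kappa\in(0,1/4]$. Apply the proof of Proposition \ref{apriori} on $[a_j+1,b_j-1]$. For large $j$ it shows that $z_j$ satisfies \eqref{flow} on $[a_j+\Lambda,b_j-\Lambda]$, with $\de\le C\ep_j$ and $\int\mu\le C\ep_je^{-\gamma\Lambda}$. By \eqref{two} and the case already treated,
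\[\limsup|z_j(t_j)|/\ep_j\le N+C\kappa+Ce^{-\gamma\Lambda}.\]
Now let $\kappa\to0$ and $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Put $\ell=\frac13\log2$. We may assume $b-a>6\ell$. Take a sequence with $\ep_j\to0$. By Lemmas \ref{limit} and \ref{allard}, $M_j=G(u_j)$ on $(a_j+\ell,a_j+2\ell)$ and $(b_j-2\ell,b_j-\ell)$, with $C^1$-norm $\de_j\to0$. By Theorem \ref{collar}, $M_j$ is a graph of norm $\le C\de_j$ on $(a_j+\ell,b_j-\ell)$.

It remains to rule out $\de_j/\ep_j\to\infty$. We show that this would force $u_j/\de_j\to0$ in $C^1$ on both collars, contrary to the definition of $\de_j$. The two collars are treated alike. We take the inner one, dilate so that $a_j=0$, and omit $j$ in the first two steps.

\emph{Step 1.} Near $CX$ use the coordinates $(t,x,y)$, with $y\in N_xX$, in which $G(u)$ is $y=u(t,x)$. A plane $\xi$ close to the horizontal has a slope $p$. For a small constant $c_1$ put $\cE=\min\{c_1,|y|^2+|p|^2\}$, with $\cE=c_1$ where $y$ or $p$ is undefined. A calibrated plane with $\cE<c_1$ is oriented as a graph. We claim that
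\begin{equation}\label{excess}
\int_{t\le6}\cE\,d\sigma\le C\ep.
\end{equation}

Choose a smooth $h\ge0$ on $S^{n-1}$, vanishing only on $X$, such that $H=r^2h$ equals $\frac12\dist(\cdot,CX)^2$ near $CX$. Apply \eqref{weighted} with $\chi=-(10-t)_+^2$. We have $|dh|^2\le Ch$, and $\chi^2\le C\chi'$ for $t\ge0$. So \eqref{energy} and the Cauchy--Schwarz inequality give $\int\chi'h\,d\sigma\le C\ep$. Hence $\int_{t\le9}h\,d\sigma\le C\ep$.

Near $CX$ the Hessian of $H$ is the normal projection plus a tangential block of size $O(\sqrt h)$. The trace of this block is $O(h)$, because $CX$ is minimal. Also $\nabla H$ is normal to $CX$ at the nearest point. Therefore, at every point and for every plane $\xi$,
\[\dv_\xi\nabla H\ge c\cE-Ch,\qquad|\nabla^\xi H|\le Cr\sqrt{h\cE}.\]
Use \eqref{variation} with $Y=\chi^2\nabla H$, where now $\chi=1$ for $t\le6$ and $\chi=0$ for $t\ge9$. The boundary term is $O(\ep)$, since $Y$ vanishes on $CX$. Absorbing the cross term proves \eqref{excess}.

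\emph{Step 2.} Let $\varrho(y)$ be a cut-off function supported in the coordinate neighbourhood and equal to $1$ near $y=0$. Let $w$ be a smooth section of $NX$ over $\R\times X$, supported in $|t|<6$. Consider the vertical vector field $Y=\varrho w$ and the $(m-1)$-form $\Omega=\varrho e^{mt}\langle y,*Dw\rangle$, where $*$ is the Hodge star of $\R\times X$. By \eqref{expansion}, for small $y$ and $p$,
\begin{align*}
\dv_\xi Y&=\langle p,Dw\rangle-\langle Ry,w\rangle+O(\cE\|w\|_{C^2}),\\
d\Omega(\xi)&=\langle p,Dw\rangle+\langle y,\ddot w+m\dot w-\nabla^*\nabla w\rangle+O(\cE\|w\|_{C^2}).
\end{align*}
So $d\Omega(\xi)-\dv_\xi Y=\langle\varrho y,\cL w\rangle+O(\cE\|w\|_{C^2})$ on every calibrated plane. The integral of the left-hand side over $M$ is $\partial M(\Omega-Y\lrcorner\phi')$. Both $\Omega$ and, by \eqref{conormal}, $Y\lrcorner\phi'$ restrict to zero on each $e^tX$. So this integral is $O(\ep\|w\|_{C^2})$, and \eqref{excess} gives
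\[\Bigl|\int\langle\varrho y,\cL w\rangle e^{mt}d\sigma\Bigr|\le C\ep\|w\|_{C^2}.\]

Let $\bar u$ be the push-forward of $\varrho y\,\sigma$ to $\R\times X$. It is an $NX$-valued measure supported in $t\ge0$, and it equals $F(x,u,Du)u$ where $M$ is a small graph. The operator $\cL$ is symmetric with respect to $e^{mt}dt\,dx$. Hence
\begin{equation}\label{weak}
\cL\bar u=O(\ep)\quad\text{in }H^{-m-2}((-6,6)\times X).
\end{equation}

\emph{Step 3.} Let $\chi=1$ for $t\le3\ell$ and $\chi=0$ for $t\ge4\ell$, and put $U_j=\chi\bar u_j/\de_j$. These measures are supported in $[0,4\ell]\times X$. By \eqref{weak} and the bound $|u_j|\le C\de_j$ on $[3\ell,4\ell]$, the $\cL U_j$ are bounded in $H^{-m-2}$. The operator $\cL$ is elliptic, and by separation of variables it is injective on compactly supported distributions. So the elliptic estimate and Rellich's theorem show that $U_j$ is bounded in $H^{-m}$.

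By \eqref{weak}, any weak limit $U$ solves $\cL U=0$ in $t<3\ell$. It vanishes in $t<0$, and hence in $t<3\ell$. Thus $\bar u_j/\de_j\to0$ as distributions in $t<3\ell$.

On compact subsets of $(0,3\ell)\times X$ the graphs $u_j$ are eventually defined, solve $\cN(u_j)=0$ and tend to $0$ smoothly. By \eqref{excess} and interior estimates they are $O(\sqrt{\ep_j})$ in every $C^k$. So $\cL u_j=-Q(u_j)$ and $\bar u_j-u_j$ are $O(\ep_j)$ in every $C^k$. Hence $u_j/\de_j\to0$ as distributions, and $\cL(u_j/\de_j)\to0$ smoothly. By elliptic regularity $u_j/\de_j\to0$ in $C^1([\ell,2\ell]\times X)$. This is the required contradiction, and Theorem \ref{main} is proved.
\end{proof}

\end{document}
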